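# Optimal Matching in a Pilot Design: Double Robustness Without Replacement

Claude

*Autonomous unpublished manuscript*

## Summary

A pilot design spends part of an observational sample on fitting propensity and prognostic scores, then matches the remaining $n$ units on those scores. The double-robustness theorem of Aikens, Greaves and Baiocchi covers nearest-neighbor matching with replacement and is first order in the score errors. The design they simulate is optimal $1{:}k$ Mahalanobis matching without replacement. We prove that, for scores with a regular density and a sufficient supply of controls, both estimators have error of order $n^{-1/2}+\epsilon\delta$, where $\epsilon$ and $\delta$ are the errors of the two fitted scores. This rate is minimax optimal and needs no bias correction. For optimal matching we also give conditions under which the ordinary paired $t$-interval is valid.

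The main step shows that optimal matching is local: adding a unit rearranges the matches only nearby. It also gives root-$n$ negligible imbalance for ordinary Mahalanobis matching in two and three dimensions, which had been open.

## 1 Introduction

Matching jointly on the propensity and prognostic scores protects a study against misspecifying either one [2–5]. Because fitting the prognostic score requires outcomes, Aikens, Greaves and Baiocchi [1] fit it on a pilot set that is then discarded. Their main theorem, which builds on Antonelli et al. [4], bounds the error by a root-$n$ term plus a term governed by the convergence rate of the pilot fit.

That theorem leaves two gaps. First, it does not reward getting both scores approximately right. Augmented weighting [12], bias-corrected matching [13] and balancing weights [14] have bias bounded by a product of two errors, and no estimator can do better with black-box fits [15]. But those methods give up the plain comparison of matched outcomes. Second, the theorem concerns matching with replacement, whereas the design of [1] uses optimal matching without replacement [6]. A footnote in [1] points out this difference.

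Theory for optimal matching is limited, because changing one match can displace many others. Abadie and Imbens [7] and Abadie and Spiess [8] make the matching discrepancies negligible by letting the control pool grow faster than the treated group. Sävje [9] shows that pair matching is generally inconsistent when propensity scores exceed one half. Guo and Rothenhäusler [10] justify unadjusted paired inference with one covariate and conjecture that it extends to three.

The closest work is by Jin [11]. She proves root-$n$ negligible imbalance in up to three dimensions for pair matching on *squared* distance, with smooth densities and twice differentiable outcome functions. She leaves ordinary Mahalanobis distance open. Here we treat ordinary distance and every ratio $k$. We also allow rough propensity and outcome functions, as is necessary when the scores come from an arbitrary learner.

Section 2 sets up notation and revisits the existing guarantee. Section 3 states the design and the results. Section 4 discusses their use and limits, and Section 5 concludes. Proofs are in the Mathematics Supplement.

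## 2 Notation and Background

Each unit has covariates $X$, treatment $T\in\{0,1\}$ and outcome $Y=Y(T)$. Write
$$e(X)=P(T=1\mid X),\qquad \Psi(X)=E[Y(0)\mid X],\qquad \tau=E[Y(1)-Y(0)\mid T=1].$$
The pilot set has $n_{\mathcal P}$ units. The analysis set has $n$ units, of which $n_T$ are treated. The pilot produces scores $Z=(\hat\phi(X),\hat\Psi(X))$. Except when discussing pilot rates, we condition on the pilot, so $Z$ is a fixed function of $X$ that may change with $n$.

Fix a constant $K$. Let $a$ and $b$ be any $K$-Lipschitz functions bounded by $K$, and define the score errors
$$\epsilon=\|e(X)-a(Z)\|_2,\qquad \delta=\|\Psi(X)-b(Z)\|_2 .$$
The usual choice takes $a(Z)$ to be the fitted treatment probability and $b(Z)=\hat\Psi(X)$. The analyst does not need to know $a$ or $b$.

Put $e_Z(z)=P(T=1\mid Z=z)$ and $g(z)=E[Y\mid Z=z,T=0]$. Under ignorability, exact matching on $Z$ estimates $E[Y-g(Z)\mid T=1]=\tau+\beta$, where
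$$\beta=\frac1{P(T=1)}\,E\left[\frac{\operatorname{Cov}\{e(X),\Psi(X)\mid Z\}}{1-e_Z(Z)}\right].\tag{1}$$
This kind of identity appears in D'Amour and Franks [16].

### 2.1 The existing guarantee

Let $\mathcal J(i)$ contain the $k$ nearest units to $i$ in the opposite arm, and let
$$\tilde\tau=\frac1n\sum_{i=1}^n(2T_i-1)\Big(Y_i-\frac1k\sum_{j\in\mathcal J(i)}Y_j\Big).$$
Suppose there is no effect modification, one score model is correct, and the fitted parameters converge at rate $R(n_{\mathcal P})$. Theorem 2 of [1] then states that $\tilde\tau-\tau=O_p(n^{-1/2})+o_p(R(n_{\mathcal P}))$. The last term cannot be $o_p$ in general.

**Proposition 1.** *There is a linear example with a correct prognostic model, $R(n_{\mathcal P})=n_{\mathcal P}^{-1/2}$ and $n_{\mathcal P}=o(n)$, in which $|\tilde\tau-\tau|\ge cR(n_{\mathcal P})$ with probability bounded away from zero, for some $c>0$.*

The benchmark to improve is therefore $O_p(n^{-1/2}+R(n_{\mathcal P}))$.

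## 3 Methods

### 3.1 Motivation

In two dimensions, matched units lie about $n^{-1/2}$ apart. Adding up their absolute differences gives a bias bound as large as the standard error, so inference requires the differences to cancel.

Cancellation comes from symmetry. Reflection through the midpoint of a matched pair exchanges the two positions. If the score distribution is nearly flat around the pair, the two orientations should be almost equally likely. This reasoning is valid only if distant units have little influence on the pair, and proving that is our main task.

### 3.2 Optimal pilot matching

**Algorithm 1.**

1. Fit $\hat\phi$ and $\hat\Psi$ on the pilot set by any method, and choose a positive definite matrix $\Sigma$, such as the pilot covariance of the scores.
2. Give each treated unit in the analysis set $k$ controls, using no control twice, so as to minimize the sum of the distances $|\Sigma^{-1/2}(Z_i-Z_j)|$. Call the set of matched pairs $M$.
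3. For each treated unit compute $D_i=Y_i-k^{-1}\sum_{j:(i,j)\in M}Y_j$. Report the mean $\hat\tau$ and sample variance $s^2$ of the $D_i$.

If there are no treated units or too few controls, set $M=\emptyset$ and $\hat\tau=0$.

### 3.3 Mathematical results

Throughout, $C$, $c$ and $\alpha$ denote positive constants depending only on $k$, $K$ and the dimension $d$ of $Z$. The eigenvalues of $\Sigma$ lie in $[1/K,K]$.

#### 3.3.1 Balance after optimal matching

The first result holds for any matching variable $Z\in\mathbb R^d$, $d\ge2$, and any function $g$. Define the imbalance
$$B_n(g)=\frac1k\sum_{(i,j)\in M}\{g(Z_i)-g(Z_j)\},$$
and write $P(Z\in dz,\,T=j)=f_j(z)\,dz$.

**Theorem 1.** *Let $(Z_i,T_i)$ be i.i.d., and suppose that:*

1. *$Z$ lies in a compact convex set $\Omega\subset B(0,K)$ on which $f_0\le K$ and $f_0-kf_1\ge1/K$;*
2. *each of $f_0,f_1$ is within $L^2(\Omega)$ distance $\epsilon$ of a $K$-Lipschitz function;*
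3. *$g=b+r$, where $b$ is $K$-Lipschitz, $\|r\|_{L^2(\Omega)}\le\delta$ and $\|r\|_\infty\le K$.*

*Then, with $h=n^{-1/d}$,*
$$\frac1nE|B_n(g)|\le C\Big\{(\epsilon+h)(\delta+h)+\min\big(h^{1/2}\delta,\ h\|r\|_\infty\big)\Big\}.\tag{2}$$
*If $\Sigma$ is instead the sample covariance of $Z_1,\dots,Z_n$, then for every $\xi>0$, $B_n(g)/n$ is $O_p$ of the right side of (2) plus $n^{-1/2+\xi}(h+\|r\|_\infty)$.*

The minimum in (2) comes from the boundary of $\Omega$. For Lipschitz $f_0,f_1,g$, the bound (2) is $Cn^{-2/d}$. With either choice of $\Sigma$, the mean imbalance is then $o_p(n^{-1/2})$ for $d=2,3$. This answers Jin's question [11] for each fixed function $g$. Her result for squared distance is also uniform over a ball of smooth functions, which we do not claim.

#### 3.3.2 Doubly robust optimal matching

Return to the two fitted scores, and assume the following.

- **(C1)** The analysis units are i.i.d. and independent of the pilot. Treatment is independent of $(Y(0),Y(1))$ given $X$, and $E[Y(t)^4\mid X]\le K$ for $t=0,1$.
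- **(C2)** $Z$ has a density $f$ on a compact convex set $\Omega\subset B(0,K)$. On $\Omega$, $f$ is $K$-Lipschitz and $1/K\le f\le K$.
- **(C3)** $P(T=1)\ge1/K$ and $e_Z\le1/(k+1)-1/K$.

**Theorem 2.** *(a) Under (C1)–(C3),*
$$E|\hat\tau-\tau|\le C\big(n^{-1/2}+\epsilon\delta\big).$$
*(b) The same bound holds for $\tilde\tau$ under (C1) and (C2), provided $1/K\le e_Z\le1-1/K$ and $E[Y(1)-Y(0)\mid X]$ is constant.*

Neither $e$ nor $\Psi$ needs to be smooth, and part (a) allows arbitrary effect modification. Part (a) also holds for the sample average effect among the treated, which is within $Cn^{-1/2}$ of $\tau$ in mean.

The rate cannot be improved. Jin and Syrgkanis [15] consider uniform covariates on a cube, binary outcomes, and any fitted functions bounded away from 0 and 1. Over all laws within distances $\epsilon,\delta\to0$ of the fits, even in supremum norm, they show that every estimator of $\tau$ has worst-case error of order at least $n^{-1/2}+\epsilon\delta$. Taking the two fits affine in two different coordinates, with a small enough fitted propensity, places that family inside (C1)–(C3).

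#### 3.3.3 Paired inference

Let $\sigma^2(z)=\operatorname{Var}(Y\mid Z=z,T=0)$ and
$$v=\operatorname{Var}\{Y-g(Z)\mid T=1\}+k^{-1}E[\sigma^2(Z)\mid T=1].$$

**Theorem 3.** *Assume (C1)–(C3), that $v$ is bounded away from zero, and one of the following:*

*(i) $\epsilon\to0$, $\delta\to0$, $\epsilon\delta=o(n^{-1/2})$, and either $\delta=o(n^{-1/4})$ or $\|\Psi(X)-b(Z)\|_\infty\to0$;*

*(ii) $e_Z$ and $g$ are $K$-Lipschitz.*

*Then $s^2/v\to1$ in probability, and*
$$\sqrt{n_T}\,(\hat\tau-\tau-\beta)/s\ \Rightarrow\ N(0,1).$$
*Under (i), $\beta=o(n^{-1/2})$, so the paired $t$-interval for $\tau$ is asymptotically valid. Under (ii), the conclusions also hold for three-dimensional $Z$. When $\tau+\beta=0$, the paired sign-flip test has asymptotically correct level.*

Case (ii) does not require either score to be correct, and identifies (1) as the leading bias. Taking $Z=X$ gives $\beta=0$. This proves, under these Lipschitz conditions, the extension of paired inference to three covariates conjectured in [10].

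**Corollary 1.** *Theorem 2(a), as an $O_p$ statement, and Theorem 3 remain true with the sample covariance of the analysis scores, provided $g$ is $K$-Lipschitz or $\|\Psi(X)-b(Z)\|_\infty$ is bounded by a negative power of $n$.*

## 4 Methodological Considerations

### 4.1 The size of the pilot set

Suppose both models are correct and parametric, so that $\epsilon$ and $\delta$ are $O_p(n_{\mathcal P}^{-1/2})$. Theorem 2 gives error $O_p(n^{-1/2}+n_{\mathcal P}^{-1})$. A pilot of order $\sqrt n$ then suffices for the root-$n$ rate, and one of larger order suffices for valid intervals. A first-order bound would call for a pilot comparable in size to the analysis set.

### 4.2 The supply of controls

Condition (C3) asks for more than $k$ controls per treated unit throughout the score space. The margin may be any positive constant. For $k=1$, Sävje's result [9] shows that the threshold cannot be raised. We do not treat the case of zero margin.

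### 4.3 The score distribution and the choice of pilot

Condition (C2) concerns the scores rather than the covariates. The proof in [1] relies on a theorem of Abadie and Imbens [17], which also needs the matching variable to have a density bounded above and below on a convex set. The Lipschitz condition on $f$ is additional. It can be dropped from Theorem 2(a) when $g$ is Lipschitz.

As in the theorem of [1], both scores are fitted on an independent pilot. We do not cover a pilot selected by preliminary matching, or a propensity score fitted on the analysis set.

## 5 Conclusions

Under (C1)–(C3), the plain difference in means after optimal matching on two fitted scores attains the best rate available from black-box fits. Under the conditions of Theorem 3, the usual paired analysis is also justified. Both facts follow from locality: a surplus of controls gives each chain of displaced matches many chances to stop. Extending this to unbounded scores and to data-dependent pilot selection remains open.

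## References

1. Aikens RC, Greaves D, Baiocchi M. A pilot design for observational studies: using abundant data thoughtfully. arXiv:1908.09077.
2. Hansen BB. The prognostic analogue of the propensity score. *Biometrika*, 2008.
3. Leacy FP, Stuart EA. On the joint use of propensity and prognostic scores in estimation of the average treatment effect on the treated. *Stat Med*, 2014.
4. Antonelli J, Cefalu M, Palmer N, Agniel D. Doubly robust matching estimators for high dimensional confounding adjustment. *Biometrics*, 2018.
5. Yang S, Zhang Y. Multiply robust matching estimators of average and quantile treatment effects. arXiv:2001.06049.
6. Rosenbaum PR. Optimal matching for observational studies. *JASA*, 1989.
7. Abadie A, Imbens GW. A martingale representation for matching estimators. *JASA*, 2012.
8. Abadie A, Spiess J. Robust post-matching inference. *JASA*, 2022.
9. Sävje F. On the inconsistency of matching without replacement. *Biometrika*, 2022.
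10. Guo K, Rothenhäusler D. On the statistical role of inexact matching in observational studies. *Biometrika*, 2023.
11. Jin Y. When does inexact matching ensure balance and inference without adjustment? arXiv:2610.10873.
12. Chernozhukov V, et al. Double/debiased machine learning for treatment and structural parameters. *Econom J*, 2018.
13. Lin Z, Ding P, Han F. Estimation based on nearest neighbor matching: from density ratio to average treatment effect. *Econometrica*, 2023.
14. Jin Y, Zubizarreta JR. Cross-balancing for data-informed design and efficient analysis of observational studies. arXiv:2511.15896.
15. Jin J, Syrgkanis V. Structure-agnostic optimality of doubly robust learning for treatment effect estimation. arXiv:2402.14264.
16. D'Amour A, Franks A. Deconfounding scores: feature representations for causal effect estimation with weak overlap. arXiv:2104.05762.
17. Abadie A, Imbens GW. Large sample properties of matching estimators for average treatment effects. *Econometrica*, 2006.
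18. Aizenman M, Grimmett G. Strict monotonicity for critical points in percolation and ferromagnetic models. *J Stat Phys*, 1991.
19. Wegner F. Bounds on the density of states in disordered systems. *Z Phys B*, 1981.
20. Last G, Penrose M. *Lectures on the Poisson Process.* Cambridge University Press, 2018.

# Mathematics Supplement

We write $\kappa(s)$ for a function $C\exp(-cs^\alpha)$ whose constants may change from line to line.

For a Poisson process $\Pi$ with finite intensity $\lambda$, put $\nabla_xF=F(\Pi+x)-F(\Pi)$. We use these standard facts [20].

- **Mecke formula.** $E\sum_{x\in\Pi}F(x,\Pi-x)=\int EF(x,\Pi)\lambda(x)\,dx$. Iterating it gives $E\sum_{\mathcal S\subseteq\Pi\cap A}F(\Pi-\mathcal S)=e^{\int_A\lambda}EF(\Pi)$.
- **Poincaré inequality.** $\operatorname{Var}F\le\int E(\nabla_xF)^2\lambda(x)\,dx$.
- **Perturbation formula.** For bounded $F$, the derivative of $EF$ as the intensity moves in direction $\dot\lambda$ is $\int E\nabla_xF\,\dot\lambda(x)\,dx$.

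## S1 Optimal matchings and their prices

A *configuration* $\omega$ consists of finitely many treated points, each with an integer demand, and finitely many controls in $\mathbb R^d$. A matching meets every demand and uses each control at most once. The configuration is *feasible* if a matching exists, and $V(\omega)$ is then the least total Euclidean length.

Let $\Omega$ be a compact convex set of diameter at most $L$ that contains a ball of radius $L/K$. By convexity,
$$|B(z,\rho)\cap\Omega|\ge c\rho^d\qquad(z\in\Omega,\ \rho\le L).$$
Call intensities $\lambda_1,\lambda_0\le K$ *admissible* for $\Omega$ if $\lambda_1$ vanishes off $\Omega$, $\lambda_0$ vanishes farther than $L$ from $\Omega$, and $\lambda_0-k\lambda_1\ge1/K$ on $\Omega$. Let $\Pi$ be the Poisson process of treated points (of demand $k$) and controls with these intensities.

The configuration $\omega$ consists of $\Pi$, at most two deterministic *extra points* in $\Omega$ (a treated point of demand $k$ and a control), and one of the following at a *source* $x$:

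- a treated point of demand between $0$ and $k-1$, with $x\in\Omega$;
- a control, with $x$ within distance $L$ of $\Omega$.

Let $\omega^+$ be $\omega$ with one more unit of demand at $x$. Write $M$ and $M^+$ for the optimal matchings. Statements hold for almost every placement of the deterministic points. We may assume $L$ is large.

**Uniqueness.** A nontrivial integer combination of distances is real analytic on the set of distinct positions, which is connected because $d\ge2$. It is not identically zero, since each distance is singular where its own two points meet. Hence optimal matchings are almost surely unique.

If $x$ carries a control, the triangle inequality shows that $M^+$ assigns it to the demand at $x$. Passing to $\omega^+$ is then equivalent to deleting that control.

**Alternating paths.** Given two matchings, direct the edges belonging only to the second from treated to control, and those belonging only to the first the other way. This graph splits into simple directed cycles and paths. Any piece not involving an added demand or control can be switched on its own in either matching.

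By optimality and uniqueness, $M^+$ therefore differs from $M$ along a single path
$$\Gamma=(x=t_0,\ y_1,\ t_1,\ y_2,\ \dots,\ y_j).$$
The edges $(t_i,y_{i+1})$ are added, the edges $(t_i,y_i)$ are removed, and the endpoint $y_j$ is unused by $M$.

**Prices.** By linear programming duality, a matching is optimal exactly when there are numbers $w(t)$ and $p(y)\ge0$ such that
$$w(t)-p(y)\le|t-y|,$$
with equality on matched edges and with $p=0$ on unused controls. Any such system defines a *potential*
$$u(z)=\max\Big\{0,\ \max_t\big(w(t)-|t-z|\big)\Big\}.$$
This function is 1-Lipschitz and equals $p$ at controls and $w$ at treated points. In particular, $u(t)=u(y)+|t-y|$ on matched edges, so an edge at $t$ has length at most $u(t)$.

Call $\Pi$ *ample* if its controls in $\Omega$ outnumber its total demand by more than $2k$. This fails with probability at most $Ce^{-cL^d}$. When it holds, $\omega$ and $\omega^+$ are feasible and leave a control in $\Omega$ unused. All potentials are then at most $L$ on $\Omega$.

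For each $\rho=2^j\le L$, partition $\Omega$ into the Voronoi cells of a maximal $\rho$-separated set. Each cell has diameter at most $2\rho$ and volume of order $\rho^d$. Let $N_0,N_1$ count the controls and treated points of $\Pi$ in a cell. Call the cell *regular* if
$$N_0-kN_1\ge c\rho^d\quad\text{and}\quad kN_1\le C\rho^d.$$
For suitable constants, Poisson tail bounds make a cell irregular with probability at most $Ce^{-c\rho^d}$.

**Lemma S1.** *Suppose $\Pi$ is ample, $u$ is any potential of $\omega$ or $\omega^+$, and $u(z)\ge C$ at some $z\in\Omega$. Then an irregular cell of some scale $\rho\ge cu(z)$ lies within distance $C\rho$ of $z$.*

*Proof.* Let $z_0$ maximize $u-|\cdot-z|/4$ over $\Omega$, and put $H=u(z_0)$. Then $u(z)\le H\le L$ and $|z_0-z|\le4H$. Also $u\le H+|\cdot-z_0|/4$ on $\Omega$.

Define $\chi=(u-|\cdot-z_0|/2)_+$, which is $3/2$-Lipschitz. On $\Omega$ it is at most $H$, vanishes outside $B(z_0,4H)$, and is at least $H/2$ on $B(z_0,H/3)$. It vanishes at unused controls, and $\chi(y)\le\chi(t)$ on every matched edge. At most $2k$ controls serve deterministic points. Summing over the points of $\Pi$ in $\Omega$ gives
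$$\sum_y\chi(y)-k\sum_t\chi(t)\le2kH.$$

Take $\rho\in(\eta H/2,\eta H]$ for a small constant $\eta$. A regular cell contributes at least $c\rho^d\min\chi-C\rho^{d+1}$ to the left side, with the minimum taken over the cell. If all cells meeting $B(z_0,4H)$ were regular, the left side would be at least $(c-C\eta)H^{d+1}$. This is a contradiction for small $\eta$ and large $H$. ∎

## S2 Optimal matching is local

**Lemma S2.** *Let $q(\ell)$ be the probability that $\omega^+$ is feasible and $\Gamma$ has a point farther than $\ell$ from $x$. Then $q(\ell)\le\kappa(\ell)$.*

The proof compares visiting a place with stopping there. It adapts the local modification method of percolation theory [18] and a Wegner-type bound on near ties [19].

*Proof.* We may assume $C\le\ell\le3L$. Set
$$D=\ell^\alpha,\qquad R=(C_1\log D)^{1/d},\qquad\theta=D^{-7d}.$$
We fix $C_1$ in Step 2 and then $\alpha$ in Step 3.

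**Step 1: visiting versus stopping.** Let $o\in\Omega$ be such that $B(o,20R)$ contains no deterministic point. Let $E_o$ be the event that $\omega^+$ is feasible and:

1. every potential of $\omega$ or $\omega^+$ satisfies $u(z)\le\max\{R,|z-o|/20\}$ on $\Omega$;
2. the points in $B(o,20R)$ are $\theta$-separated, and no three form an angle smaller than $\theta$;
3. $\Gamma$ has a treated point in $B(o,R)$.

We claim that, with an exponent not depending on $\alpha$,
$$P(E_o)\le D^C\,P\{\Gamma\text{ ends in }B(o,5R)\}.\tag{S1}$$

Work on $E_o$. Let $t$ be the first treated point of $\Gamma$ in $B(o,3R)$. Let $t_-$ be the preceding treated point and $y^+$ the next control. Property 1 bounds edge lengths, so $|t-y^+|\le R$ and $t_-\in B(o,5R)$.

*The cost of forcing one edge.* Let $V(\omega)+\gamma$ be the least cost of a matching of $\omega$ containing $(t,y^+)$. It is attained by switching a single cycle or path in $M$. Thus $t$ exchanges one member $y'$ of its set $\mathcal Y$ of controls for $y^+$, and
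$$0\le\gamma=|t-y^+|-|t-y'|-a_0,\tag{S2}$$
where
$$a_0=V(\omega-t-\mathcal Y)-V\big(\omega-t-(\mathcal Y\cup\{y^+\}\setminus\{y'\})\big).$$
Given the other points and the choice of $\mathcal Y,y',y^+$, the number $a_0$ does not depend on the position of $t$.

The matching $M$ stays optimal if the cost of $(t,y^+)$ is lowered by $\gamma$. So it has prices with slack at least $\gamma$ on that edge. Fix these prices, which are also valid for the original costs. Their potential satisfies
$$\gamma\le|t-y^+|+u(y^+)-u(t)\le2R.$$

Let $\mathcal A$ be the set of treated points in $B(o,7R)$ that precede $t$ on $\Gamma$. Add the price inequalities along the part of $\Gamma$ after a point $t'\in\mathcal A$. Since this part contains $(t,y^+)$ and ends at a control of price zero,
$$\text{the net cost of }\Gamma\text{ after }t'\text{ is at least }w(t')+\gamma.\tag{S3}$$

*The modification.* Delete every treated point in $B(o,7R)\setminus\mathcal A$, together with its controls under $M$. Call the result $\zeta$. The deleted points include $t$ and lie in $B(o,8R)$. The remainder of $M$ is optimal for $\zeta$, and restoring the deleted sets to a matching of $\zeta^+$ shows that
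$$V(\zeta^+)-V(\zeta)\ge V(\omega^+)-V(\omega).\tag{S4}$$

Define $\psi(z)=\max_{t'\in\mathcal A}\{w(t')-|t'-z|\}$. Add a control at a point $z\in\Omega\cap B(o,5R)$ with $-\gamma<\psi(z)<0$.

Every remaining treated point $t'$ has $w(t')<|t'-z|$. For $t'\in\mathcal A$ this holds because $\psi(z)<0$, and for the others it follows from property 1. Giving $z$ price zero shows that no optimal matching of $\zeta+z$ uses it.

On the other hand, follow $\Gamma$ as far as a point $t'$ attaining $\psi(z)$, and then go to $z$. This path survives in $\zeta+z$. By (S3), its net cost is less than $V(\omega^+)-V(\omega)$. By (S4), every optimal matching of $(\zeta+z)^+$ must therefore use $z$.

Let $\upsilon(\zeta)$ be the volume of all $z\in\Omega\cap B(o,5R)$ with these two properties: a control at $z$ is unused before the added demand and used after it.

By property 2, $w(t_-)\ge\theta$, so $\psi>0$ at distance less than $\theta$ from $t_-$. Points of $\mathcal A$ lie outside $B(o,3R)$ and have $w\le R$, so $\psi\le-R\le-\gamma/2$ on $B(o,R)$.

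Consider a segment from $t_-$ to a point of $\Omega\cap B(o,R)$. It stays in $\Omega\cap B(o,5R)$. Since $\psi$ is 1-Lipschitz, the segment spends length at least $\gamma/2$ in $\{-\gamma<\psi<0\}$, all at distance at least $\theta$ from $t_-$. These segments fill a solid angle of at least $c$. Polar coordinates give
$$\gamma\le C\theta^{1-d}\upsilon(\zeta).\tag{S5}$$

*The probability of the modification.* Where the angle at $t$ between $y^+$ and $y'$ is at least $\theta$, the function $t\mapsto|t-y^+|-|t-y'|$ has gradient of norm at least $c\theta$. Its level sets are convex surfaces, with area at most $CR^{d-1}$ in $B(o,3R)$. By the coarea formula, the positions $t$ satisfying the angle condition, (S2) and (S5) have volume at most $CR^{d-1}\theta^{-d}\upsilon(\zeta)$.

Apply the Mecke formula to $t$. Then sum over $\mathcal Y,y',y^+$ and over the set $\mathcal S$ of other deleted points. Property 2 allows at most $C(R/\theta)^d$ points in $B(o,8R)$, so
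$$P(E_o)\le(R/\theta)^C\,E\sum_{\mathcal S\subseteq\Pi\cap B(o,8R)}\upsilon(\omega-\mathcal S)\le(R/\theta)^Ce^{CR^d}E\upsilon(\omega).$$
Since $\lambda_0\ge1/K$ on $\Omega$, another use of the Mecke formula gives $E\upsilon(\omega)\le K\,P\{\Gamma\text{ ends in }B(o,5R)\}$. This proves (S1).

**Step 2: a long path makes many such visits.** Let $G$ be the event that $\Pi$ is ample and no irregular cell of any scale $\rho\ge D$ lies within distance $\ell+\rho^2$ of $x$. A union bound gives $P(G^c)\le Ce^{-cD}$. On $G$, Lemma S1 shows that all potentials satisfy
$$u(z)\le C\big\{D+(|z-x|-\ell)_+^{1/2}\big\}\qquad(z\in\Omega).\tag{S6}$$
Hence every edge of $\Gamma$ with an endpoint in $B(x,\ell)$ has length at most $CD$.

Tile space with boxes of side $S=D^2$. Call a box *bad* if, within distance $S$ of it, there is either:

- an irregular cell of scale in $[cR,D)$, with $c$ as in Lemma S1; or
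- a pair or triple of Poisson points violating the bounds in property 2.

For large $C_1$, a box is bad with probability at most $CS^de^{-cR^d}+CS^{3d}\theta\le C/D$. Boxes whose indices agree modulo 6 are independent.

Let $m=\lfloor c\sqrt\ell/S\rfloor$. At most $C\ell^d3^{dm}$ chains of $m$ distinct, successively touching boxes start in $B(x,\ell)$. The probability that some such chain is at least half bad is at most
$$C\ell^d3^{dm}2^m(C/D)^{m/(2\cdot6^d)}\le C\ell^de^{-m}.$$

Now take an annulus $\{s<|z-x|<s+\sqrt\ell\}\subset B(x,\ell)$ that contains no extra point. Let $O$ consist of the points $o$ of a fixed maximal $R$-separated subset of $\Omega$ for which $B(o,20R)$ lies in the annulus.

Suppose $G$ holds, no chain is half bad, and $\Gamma$ crosses the annulus. Erasing loops gives a chain of $m$ boxes, each containing a treated point of $\Gamma$ in the middle third of the annulus. At least $m/2$ of them are good.

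For each good box, choose $o\in O$ within distance $R$ of that treated point. Then $E_o$ holds. Properties 2 and 3 are immediate. Property 1 follows from Lemma S1 when $|z-o|\le S/2$, since the box is good and $G$ holds. For larger $|z-o|$ it follows from (S6). Each $o$ is chosen at most $2^d$ times, so at least $cm$ of the events $E_o$ occur.

**Step 3: iteration.** The balls $B(o,5R)$, $o\in O$, have bounded overlap. A path ending in one of them has gone farther than $s$ from $x$. Thus (S1) and Markov's inequality give
$$q(s+\sqrt\ell)\le\frac{CD^C}{m}\,q(s)+Ce^{-cD}+C\ell^de^{-m}.$$
Choose $\alpha$ so small that $D^{C+2}\le\ell^{1/4}$. For large $\ell$, the right side is then at most $q(s)/2+Ce^{-cD}$.

Some interval of radii of length $\ell/6$ in $[\ell/2,\ell]$ contains no extra point in its interior. Iterating across it $\lfloor\sqrt\ell/6\rfloor$ times proves the lemma. ∎

## S3 Theorem 1: Balance after optimal matching

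Apply $\Sigma^{-1/2}$ and magnify space by $1/h$, keeping the notation $\Omega,g,r$. Let $B_m$ be the imbalance among the first $m$ units of an i.i.d. sequence, and let $N$ be an independent Poisson variable with mean $n$.

After enlarging $K$, the first $N$ units form an admissible process with $L$ of order $1/h$. Write $\lambda=(\lambda_1,\lambda_0)$. In these units $b$ is $Ch$-Lipschitz and $\|r\|_2\le C\sqrt n\,\delta$. All relevant distances are at most $CL$, so the probability of a non-ample configuration can be absorbed into $\kappa$.

**The mean.** Let $\pi_\lambda(t,y)$ be the probability that a treated point added at $t$ is matched to a control added at $y$. Lemma S1 gives $\pi_\lambda(t,y)\le\kappa(|t-y|)$. Put $\mu(t,y)=\lambda_1(t)\lambda_0(y)\pi_\lambda(t,y)$. The Mecke formula yields
$$EB_N=\frac1{2k}\iint_{\Omega^2}\{g(t)-g(y)\}\{\mu(t,y)-\mu(y,t)\}\,dt\,dy.\tag{S7}$$

Fix $t,y\in\Omega$. Write $x'=t+y-x$ and $\lambda'(x)=\lambda(x')$, and let $\Omega'$ be the reflected domain. By reflection, $\pi_\lambda(y,t)=\pi_{\lambda'}(t,y)$. Move from $\lambda$ to $\lambda'$ along three line segments:
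$$(\lambda_1,\lambda_0)\to(\lambda_1\wedge\lambda_1',\lambda_0)\to(\lambda_1\wedge\lambda_1',\lambda_0')\to(\lambda_1',\lambda_0').$$
Every intermediate pair is admissible, with $2K$ in place of $K$. The relevant domain is $\Omega$ up to the midpoint of the second segment, and $\Omega'$ afterwards.

Adding a treated point at $x$ amounts to $k$ unit increases in demand. Adding a control reverses one such increase. The status of the edge $(t,y)$ changes only if one of the resulting paths contains both $t$ and $y$. Lemma S2 and the perturbation formula therefore give
$$|\mu(t,y)-\mu(y,t)|\le\kappa(|t-y|)\,|\lambda(t)-\lambda(y)|+\int\kappa(|x-t|+|x-y|)\,|\lambda(x)-\lambda(x')|\,dx.\tag{S8}$$

Let $\varrho(x)$ be the distance between $\lambda(x)$ and its Lipschitz approximation on $\Omega$, and zero elsewhere. Then $\|\varrho\|_2\le C\sqrt n\,\epsilon$. If $x,x'\in\Omega$, then
$$|\lambda(x)-\lambda(x')|\le\varrho(x)+\varrho(x')+Ch(|x-t|+|x-y|).$$
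Otherwise $|x-t|+|x-y|\ge\operatorname{dist}(t,\partial\Omega)$. So the right side of (S8) is at most
$$\kappa(|t-y|)\Big\{h+\varrho(t)+\varrho(y)+(\kappa*\varrho)(t)+\kappa\big(\operatorname{dist}(t,\partial\Omega)\big)\Big\}.$$

Insert this in (S7), together with $|g(t)-g(y)|\le Ch|t-y|+|r(t)|+|r(y)|$. By the Cauchy–Schwarz and Young inequalities, the first four terms contribute at most $Cn(\epsilon+h)(\delta+h)$.

By convexity, the boundary layer of width $s$ has volume at most $Csnh$. The last term and its square therefore have integrals at most $Cnh$ over $\Omega$. That term contributes at most
$$Cn\{h^2+\min(h^{1/2}\delta,\ h\|r\|_\infty)\}.$$
Hence $|EB_N|/n$ obeys (2).

**Fluctuations.** Put $\Delta=\|B_{N+1}-B_N\|_2$. On ample configurations, a path from $x$ ending at $y$ changes the imbalance by $\pm\{g(x)-g(y)\}/k$. Apply the Mecke formula to $y$, and then Lemma S2 with $y$ as an extra point. This gives
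$$\Delta^2\le\frac Cn\iint_{\Omega^2}\{g(x)-g(y)\}^2\kappa(|x-y|)\,dx\,dy+Ce^{-cn}\le C(\delta+h)^2.$$
The Poincaré inequality gives $\operatorname{Var}B_N\le n\Delta^2$.

**Fixed sample size.** The ratio $P(N>m)/P(N=m)$ decreases in $m$, and $P(N\le m)/P(N=m)$ increases. Both are at most $C\sqrt n$ at $m=n$. Telescoping between $n$ and $N$ gives
$$E|B_n-B_N|\le C\sqrt n\sum_mP(N=m)\,E|B_{m+1}-B_m|\le C\sqrt n\,\Delta.$$
Therefore
$$E|B_n|\le|EB_N|+C\sqrt n\,\Delta.\tag{S9}$$
Since $n^{-1/2}\le h$, this proves (2).

**The sample covariance.** First keep $\Sigma$ fixed and put $m=n-d$. For each $j\ge2$, Lemma S2 gives $\|B_{N+1}-B_N\|_j\le C_j(h+\|r\|_\infty)$. Also $P(N=m-1)\ge c/\sqrt n$. Burkholder's and Minkowski's inequalities, applied to the Doob martingale of $B_m$, give
$$\|B_m-EB_m\|_j\le C_j\sqrt n\,\|B_m-B_{m-1}\|_j\le C_j\,n^{1/2+1/(2j)}(h+\|r\|_\infty).$$

Return to the original coordinates. Fix a compact set of positive definite matrices that contains the sample covariance $\hat\Sigma$ with probability tending to one. Let $\mathcal B$ consist of the matrices in this set for which the first $m$ units either have no unique optimal matching or satisfy
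$$|B_m-EB_m|>n^{1/2+\xi}(h+\|r\|_\infty).$$
By Markov's inequality and Fubini's theorem, the expected Lebesgue measure of $\mathcal B$ decays faster than every power of $n$.

Condition on these $m$ units, with mean $\bar z$ and scatter matrix $Q$. Then $(n-1)\hat\Sigma=Q+WW^\top$, where
$$W=(Z_{m+1}-\bar z,\dots,Z_n-\bar z)\,(I-\mathbf1\mathbf1^\top/n)^{1/2}.$$
The $d\times d$ matrix $W$ has bounded support and bounded density. So the law of $WW^\top$ is at most $C$ times a fixed Wishart law with $d$ degrees of freedom, which is absolutely continuous. The set $(n-1)\mathcal B-Q$ has measure $o_p(1)$, and hence $P(\hat\Sigma\in\mathcal B)\to0$.

Finally, restoring the last $d$ units changes the matching along at most $kd$ paths, and so changes the imbalance by $O(1)$. Since (2) bounds $|EB_m|$ uniformly over the compact set, the second assertion follows. ∎

## S4 Theorem 2: Doubly robust estimation

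Since $E[(1-e)(\Psi-g)\mid Z]=0$,
$$E[e(\Psi-g)\mid Z]=E[\Psi-g\mid Z]=\operatorname{Cov}(e,\Psi\mid Z)/(1-e_Z).$$
This proves (1). Cauchy–Schwarz then gives $|\beta|\le C\epsilon\delta$.

By Jensen's inequality, $f_1=fe_Z$ and $f_0=f(1-e_Z)$ are within $C\epsilon$ of the Lipschitz functions $fa$ and $f(1-a)$. Likewise $r=g-b$ satisfies
$$\|r\|_{L^2(\Omega)}\le C\delta,\qquad\|r\|_\infty\le\|\Psi(X)-b(Z)\|_\infty\le C.$$

**(a)** Put $U_i=Y_i-g(Z_i)-(\tau+\beta)T_i$. Whenever the matching exists,
$$n_T(\hat\tau-\tau-\beta)=\sum_iT_iU_i-\frac1k\sum_{j\text{ used}}U_j+B_n(g).\tag{S10}$$
The first sum has i.i.d. centered terms. Given all the $(Z_i,T_i)$, the second has independent centered terms. Both have $L^2$ norm at most $C\sqrt n$.

Theorem 1 with $d=2$ gives $E|B_n(g)|\le Cn(n^{-1/2}+\epsilon\delta)$. If $g$ is Lipschitz, we may instead take $r=0$, and then no smoothness of $f$ is needed.

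With probability at least $1-Ce^{-cn}$, the matching exists and $n_T\ge cn$. On the complement, the conditional mean of $|\hat\tau|$ given the scores and treatments is bounded. This proves (a).

**(b)** First match only the treated units, each to its $k$ nearest controls. Then $\pi_\lambda(t,y)=F(\Lambda)$, where
$$\Lambda=\int_{B(t,|t-y|)}\lambda_0,\qquad F(\Lambda)=P\{\mathrm{Poisson}(\Lambda)<k\}.$$
Both $\Lambda$ and its reflected version are at least $c|t-y|^2$. Also $F$ and $|F'|$ are at most $Ce^{-\Lambda/2}$. So (S8), and with it the bound on $EB_N$, holds directly.

Let $\nu$ be the number of times a given control is used. A treated point at magnified distance $s$ uses it with probability at most $Ce^{-cs^2}$, in both the Poisson and the fixed-size sample. Summing over pairs of treated points gives $E\nu^2\le C$.

Adding a unit changes the imbalance by at most $C(1+\nu)$, so $\Delta\le C$ in (S9). The control sum in (S10), now counted with multiplicity, has variance at most $Cn$. The bound in (a) follows.

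Exchanging the arms gives the same bound for matching the controls, with prognostic score $\Psi+\tau$. Since $\tilde\tau$ is a convex combination of these two estimators, (b) follows. ∎

## S5 Theorem 3 and Corollary 1: Paired inference

In either case, Theorem 1 gives $B_n(g)=o_p(\sqrt n)$. In case (ii) we apply it with $\epsilon=\delta=0$, which also works for $d=3$. Applying it with $b=0$ and $r=\sigma^2$ gives $B_n(\sigma^2)=o_p(n)$. Hence
$$\frac1{nk^2}\sum_{j\text{ used}}\sigma^2(Z_j)=\frac1kE[T\sigma^2(Z)]+o_p(1).\tag{S11}$$

Condition on all scores, all treatments and the treated outcomes. The terms of the second sum in (S10) are independent and centered, with bounded fourth moments. After division by $\sqrt n$, its conditional characteristic function is therefore within $o_p(1)$ of that of a centered normal law with the deterministic variance in (S11).

The first sum is measurable under this conditioning and obeys Lyapunov's central limit theorem. Multiplying characteristic functions gives $\sqrt{n_T/v}\,(\hat\tau-\tau-\beta)\Rightarrow N(0,1)$.

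Next write $D_i-\tau-\beta=U_i-\bar U_i+\eta_i$. Here $\bar U_i$ averages the residuals of the controls of $i$, and $\eta_i$ is the matched difference in $g$. Since no control is reused,
$$\sum_i\eta_i^2\le C\sum_{(i,j)\in M}|Z_i-Z_j|+C\sum_ir(Z_i)^2=o_p(n).$$
The second sum is $o_p(n)$ because $\|r\|_2\to0$. For the first, the bound on $\pi_\lambda$ shows that an edge longer than $h^{1/2}$ occurs with probability smaller than every power of $n$. This remains true after conditioning on $N=n$.

Given the scores and treatments, the terms $(U_i-\bar U_i)^2$ are independent with bounded variances. By (S11), the average of their conditional means is $v+o_p(1)$. Thus $s^2/v\to1$.

If $\tau+\beta=0$, then $\sum_iD_i^2/n_T=v+o_p(1)$ and $\sum_iD_i^4=O_p(n)$. Lyapunov's theorem makes the sign-flip distribution asymptotically normal with the correct variance. This proves Theorem 3.

For Corollary 1, use the second assertion of Theorem 1 with small $\xi$, taking $r=0$ when $g$ is Lipschitz. The additional term is $o(n^{-1/2})$ for $g$ and $o(1)$ for $\sigma^2$. The matching still depends only on scores and treatments. With probability tending to one, its total length is within a constant factor of that under a fixed metric. The arguments above therefore apply unchanged. ∎

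## S6 Proposition 1: The pilot error can be first order

Let $X$ be uniform on $[-1,1]^3$ and $e(X)=1/2+X_3/4$. Let $Y(0)=Y(1)=X_2+U$, with $U$ an independent standard normal variable, so that $\tau=0$.

Use the wrong propensity model $\theta_0+X_1$, whose intercept does not affect the matches. Fit the correct prognostic model $X_2+\gamma X_3$ by least squares on the pilot controls. Then $\sqrt{n_{\mathcal P}}\,\hat\gamma$ has a nondegenerate normal limit. The covariates are uniform on a convex set, the regression is Lipschitz, the scores have bounded density, and all moments are finite, as [1] requires.

Let $n_{\mathcal P}\to\infty$ with $n_{\mathcal P}=o(n^{2/3})$. Take $Z=(X_1,X_2+\hat\gamma X_3)$, and write $\tilde\tau[F]$ for the estimator computed with $F$ in place of $Y$. Then
$$\tilde\tau=\tilde\tau[Z_2]-\hat\gamma\,\tilde\tau[X_3]+\tilde\tau[U].$$

With probability tending to one, every square in a grid of mesh about $n^{-1/3}$ on $[-1,1]^2$ contains $k$ units from each arm. Only a fraction $O_p(|\hat\gamma|)$ of the units lie outside $[-1,1]^2$, each by at most $|\hat\gamma|$. Hence
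$$\tilde\tau[Z_2]=O_p(n^{-1/3}+\hat\gamma^2)=o_p(n_{\mathcal P}^{-1/2}).$$

For $|Z_2|\le1-|\hat\gamma|$, we have $E[X_3\mid Z,T]=(2T-1)/6$. So the mean of $\tilde\tau[X_3]$, given the pilot, scores and treatments, tends to $1/3$ in probability. Because $|\tilde\tau[X_3]|\le2$, it exceeds $1/6$ with conditional probability bounded away from zero.

Finally, $\tilde\tau[U]$ is symmetric about zero given the pilot, covariates and treatments. Therefore $|\tilde\tau|\ge c\,n_{\mathcal P}^{-1/2}$ with probability bounded away from zero. ∎
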